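# A short proof of the Huang–Paicu–Zhang theorem on two-dimensional inhomogeneous flows with large velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Paicu and Zhang proved that the 2-D inhomogeneous Navier–Stokes system with variable viscosity is globally solvable for every initial velocity in $\dot B^{2/p-1}_{p,1}$, $1<p<4$, provided the density fluctuation is doubly exponentially small. We give a short proof based on one energy estimate, one interpolation inequality and a continuity argument on a single norm. A small change in the energy estimate removes one of the two exponentials.

## 1. Introduction

On $\mathbb R_+\times\mathbb R^2$ we consider
$$
\begin{gathered}
\partial_ta+u\cdot\nabla a=0,\qquad \operatorname{div}u=0,\\
\partial_tu+u\cdot\nabla u+(1+a)\Big(\nabla\Pi-\tfrac12\operatorname{div}\big(\tilde\mu(a)Su\big)\Big)=0.
\end{gathered}\tag{1}
$$
Here $1/(1+a)$ is the density, $(Du)_{ij}=\partial_ju_i$, $Su=Du+Du^T$, and $\tilde\mu$ is smooth and positive on $(-1,\infty)$. Put $\mu=\tilde\mu(0)$ and $L=\sup_{|a|\le1/2}|\tilde\mu'(a)|$.

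We use the homogeneous Besov spaces of [BCD], with $\|g\|_{\dot B^s_{m,1}}=\sum_{j\in\mathbb Z}2^{js}\|\Delta_jg\|_m$, and abbreviate
$$A_m=\dot B^{2/m}_{m,1},\qquad B_m=\dot B^{2/m-1}_{m,1}.$$
We write $\widetilde C=C\cap\widetilde L^\infty$. Thus $g\in\widetilde C(\dot B^s_{m,1})$ means that $g$ is continuous in time with values in $\dot B^s_{m,1}$ and that $\sum_j2^{js}\sup_t\|\Delta_jg(t)\|_m<\infty$.

As in [HPZ, (4.1)], a solution of (1) on $[0,T]$ is required to satisfy
$$a\in C_tA_q,\qquad u\in C_tB_p\cap L^1_t\dot B^{2/p+1}_{p,1},\qquad \nabla\Pi\in L^1_tB_p.$$

**Theorem 1.** *Let $1<q\le p<4$ and $\frac1q-\frac1p\le\frac12$. There is $C_0=C_0(p,q)$ with the following property. If $a_0\in A_q$, $u_0\in B_p$, $\operatorname{div}u_0=0$ and*
$$\Big(1+\frac L\mu\Big)\|a_0\|_{A_q}\exp\Big\{C_0\exp\big(C_0\mu^{-2}\|u_0\|_{B_p}^2\big)\Big\}\le1,\tag{2}$$
*then (1) has a unique global solution with data $(a_0,u_0)$. On the whole half-line it satisfies*
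$$a\in\widetilde C(A_q),\qquad u\in\widetilde C(B_p)\cap L^1\dot B^{2/p+1}_{p,1},\qquad\nabla\Pi\in L^1B_p.$$

This contains the main theorem of Huang, Paicu and Zhang [HPZ, Theorem 1.1]. Their hypothesis is
$$\|a_0\|_{A_q}\exp\Big\{C_0(1+\mu^2)\exp\big(C_0\mu^{-2}\|u_0\|_{B_p}^2\big)\Big\}\le\frac{c_0\mu}{1+\mu},$$
which implies (2) when $c_0=(1+\|\tilde\mu'\|_{L^\infty(-1,1)})^{-1}$. They assert uniqueness when $\frac1p+\frac1q\ge1$.

The same method gives a stronger result.

**Theorem 2.** *For suitable $C_0$ and $\kappa$ depending only on $p,q$, Theorem 1 remains true with (2) replaced by*
$$\Big(1+\frac L\mu\Big)\|a_0\|_{A_q}\exp\Big\{C_0\big(1+\mu^{-1}\|u_0\|_{B_p}\big)^\kappa\Big\}\le1.$$

### Previous work

The main difficulty is that $u_0$ is large and, when $p>2$, may have infinite energy.

The proof in [HPZ] first solves the homogeneous Navier–Stokes equations with data $u_0$, and then studies the perturbation system around that solution. It uses exponentially weighted norms, a weighted commutator estimate for the density, an elliptic estimate for the pressure, dyadic $L^p$ energy estimates and three special paraproduct lemmas. For the local theory it refers to the method of Abidi and Paicu [AP].

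Abidi and Zhang [AZ, Theorem 1.3] treated the density terms as a force and obtained a condition with one exponential. They assume in addition that $u_0\in L^2$, which excludes the infinite-energy case. Xu, Li and Zhai [XLZ] proved local existence and uniqueness in $A_p\times B_p$ for all $1<p<4$, so the range of uniqueness in Theorem 1 is not new. Their global result requires constant viscosity. For constant density, large infinite-energy solutions in critical Besov spaces are due to Gallagher and Planchon [GP].

I know of no proof of [HPZ, Theorem 1.1] at full strength other than the original one.

### What is new

The contributions are the proof of Theorem 1 and, to my knowledge, the infinite-energy case of Theorem 2.

As in [AZ, (7.9)], we regard the density terms as a force $f$. The proof then has three steps.

1. Subtract from $u$ the Stokes flow generated by both $u_0$ and $f$. The remainder has finite energy, and its equation no longer contains the density. This bounds $u$ in $L^4_{t,x}$.
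2. Once that norm is bounded, $u\cdot\nabla u$ is *sublinear* in the critical Besov norm. This is inequality (11), which needs only the inequalities of Hölder and Bernstein.
3. A continuity argument keeps $f$ of size at most $1$.

There is no reference solution, weighted norm, commutator or pressure estimate. Sections 3 and 4 contain the whole global argument. Section 5 only rescales and recovers the exponents $p,q$.

The facts we quote are the standard ones listed in Section 2. The local theory, which [HPZ] quotes, is proved in the Appendix by the Lagrangian method of Danchin and Mucha [DM]. Splitting a solution so that one part has finite energy is an idea of Calderón [C], also used in [GP] and [HPZ, §3].

## 2. Standard tools

Constants depend only on the exponents, and never on the time interval. Let $\mathbb P$ be the Leray projector, $\mathbb Q=I-\mathbb P$, and $\widetilde\Delta_j=\Delta_{j-1}+\Delta_j+\Delta_{j+1}$.

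**Embeddings** [BCD, Ch. 2]. The Banach spaces $A_m$ and $B_m$ increase with $m$. We have $A_m\subset C_b$, $\dot B^0_{m,1}\subset L^m$ and $\|\nabla g\|_{B_m}\simeq\|g\|_{A_m}$. The projector $\mathbb P$ is bounded on $A_m$ and $B_m$, and its kernel in $B_m$ is $\nabla A_m$.

**Products** ([BCD, §2.6]; for (4) see also [XLZ, Lemma 2.3]). If $s>0$ and $\frac1m=\frac1k+\frac1l$, then
$$\|gh\|_{\dot B^s_{m,1}}\lesssim\|g\|_k\|h\|_{\dot B^s_{l,1}}+\|h\|_k\|g\|_{\dot B^s_{l,1}}.\tag{3}$$
In particular $A_m$ is an algebra. If $1<m\le r<4$ and $\frac1m-\frac1r\le\frac12$, then
$$\|gh\|_{B_m}\lesssim\|g\|_{A_r}\|h\|_{B_m}.\tag{4}$$

**Nonlinear functions** [BCD, Theorems 2.61 and 2.36]. If $F$ is smooth, $F(0)=0$ and $g\in A_m$ with $m<\infty$, then $F(g)\in A_m$. If $2<m<\infty$, the description of $A_m$ by first differences gives $\|F(g)\|_{A_m}\lesssim\operatorname{Lip}(F)\|g\|_{A_m}$, where the Lipschitz constant is taken on the range of $g$.

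**Heat flow.** For $1<m\le\infty$ and $0<T\le\infty$, let $E_m=E_m(T)$ be the Banach space with norm
$$\|u\|_{E_m}=\|u(0)\|_{B_m}+\int_0^T\big(\|\partial_tu\|_{B_m}+\|Du\|_{A_m}\big)\,dt.$$
Integrating $\partial_t\Delta_ju$ in time shows that $E_m\subset\widetilde C(B_m)$. Put $\mathcal Hg(t)=\int_0^te^{(t-\tau)\Delta}\mathbb Pg(\tau)\,d\tau$. The bound $\|e^{t\Delta}\Delta_jg\|_m\lesssim e^{-ct4^j}\|\Delta_jg\|_m$ of [BCD, Lemma 2.4] gives
$$\|e^{t\Delta}w_0+\mathcal Hg\|_{E_m}\lesssim\|w_0\|_{B_m}+\|g\|_{L^1B_m}.\tag{5}$$
By embedding and interpolation,
$$\|u\|_{L^\alpha\dot B^{2/n-1+2/\alpha}_{n,1}}\lesssim\|u\|_{E_m}\qquad(m\le n\le\infty,\ 1\le\alpha\le\infty).\tag{6}$$
So the $E_m$ norm controls $u$ in $L^2A_m\subset L^2L^\infty$, and $\nabla u$ in $L^{n'}L^n$ for $n\ge m$, where $\frac1n+\frac1{n'}=1$. If $m\le4$, it also controls $u$ in $L^4L^4$.

**Changes of variables.** We include the proof of the following lemma, which goes back to Vishik [V].

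**Lemma 3.** *Let $1<m<\infty$, $|s|<1$ and $s\le2/m$. Let $Y_t$ be volume-preserving $C^1$ diffeomorphisms of $\mathbb R^2$, continuous in $(t,x)$, with $|DY_t|,|D(Y_t^{-1})|\le\Lambda$. Then $g\mapsto g\circ Y_t$ has norm at most $C\Lambda$ on $\dot B^s_{m,1}$ and on $\widetilde C(\dot B^s_{m,1})$.*

*Proof.* By Bernstein's inequality and the chain rule, the operator $g\mapsto\Delta_j((\widetilde\Delta_kg)\circ Y_t)$ has norm at most $C\Lambda2^{k-j}$ on $L^m$. For the same reason its adjoint $h\mapsto\widetilde\Delta_k((\Delta_jh)\circ Y_t^{-1})$ has norm at most $C\Lambda2^{j-k}$ on $L^{m'}$. Hence
$$\|\Delta_j((\Delta_kg)\circ Y_t)\|_m\lesssim\Lambda2^{-|j-k|}\|\Delta_kg\|_m.$$
Multiply by $2^{js}$ and sum over $j,k$, first taking the supremum in $t$ for the second assertion. This also defines $g\circ Y_t=\sum_k(\Delta_kg)\circ Y_t$ for distributions. Each term is continuous in $t$ and the series converges uniformly, which gives time continuity. ∎

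From now on $2<r<4$, so that Lemma 3 applies to both $A_r$ and $B_r$.

A divergence-free $u\in E_r$ has a volume-preserving $C^1$ flow $X_t$. Lemma 3 applies to $X_t^{\pm1}$ with $\Lambda=\exp(C\|u\|_{E_r})$. The matrix $J=DX$ solves the linear equation $\partial_tJ=(Du\circ X)J$ with $J(0)=I$. The coefficient lies in $L^1A_r$, and $A_r$ is a Banach algebra, so
$$J-I\in L^\infty A_r,\qquad\partial_tJ\in L^1A_r.\tag{7}$$

## 3. The key estimate

This section involves no density.

**Proposition 4.** *Let $T<\infty$ and $R\ge1$. Let $u\in E_r(T)$ be divergence free and satisfy*
$$\partial_tu-\Delta u=\mathbb P(f-u\cdot\nabla u),\qquad\|u(0)\|_{B_r}+\|f\|_{L^1B_r}\le R.\tag{8}$$
*Then $\|u\|_{E_r(T)}\le\Phi(R):=Ce^{CR^2}$, where $C=C(r)\ge1$.*

*Proof.* **Step 1: the $L^4L^4$ norm.** Let $z=e^{t\Delta}u(0)+\mathcal Hf$. By (5) and (6),
$$\|z\|_{L^4L^4}+\|z\|_{L^2L^\infty}\lesssim R.$$
The remainder is $v=u-z=-\mathcal H\operatorname{div}(u\otimes u)$. By (6), $u\otimes u\in L^2L^2$. The $L^2$ theory of the heat equation therefore shows that $v\in C_tL^2\cap L^2_tH^1$ and that the energy identity holds. Since $\int v\cdot(u\cdot\nabla v)\,dx=0$,
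$$
\begin{aligned}
\frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2&=\int u\cdot(u\cdot\nabla v)\,dx=\int z\cdot(u\cdot\nabla v)\,dx\\
&\le\big(\|z\|_\infty\|v\|_2+\|z\|_4^2\big)\|\nabla v\|_2.
\end{aligned}
$$
Hence
$$\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le2\|z\|_\infty^2\|v\|_2^2+2\|z\|_4^4.\tag{9}$$
As $v(0)=0$, Gronwall's lemma and Ladyzhenskaya's inequality $\|v\|_4^2\lesssim\|v\|_2\|\nabla v\|_2$ give
$$\|u\|_{L^4L^4}\le Ce^{CR^2}.\tag{10}$$

**Step 2: the nonlinearity is sublinear.** Define $\theta$ and $n$ by
$$\theta=\frac r{2r-2},\qquad\frac1n=\frac1r-\frac14.$$
Then $\theta<1$ because $r>2$, and $r<n<\infty$ because $r<4$. Bernstein's inequality gives
$$2^{2j/r}\|\Delta_jG\|_r\lesssim\min\big\{2^j\|G\|_2,\ 2^{-j(1-2/r)}\|\nabla G\|_r\big\}.$$
Summing the two geometric series yields $\|G\|_{A_r}\lesssim\|G\|_2^{1-\theta}\|\nabla G\|_r^\theta$. Take $G=u\otimes u$ and use Hölder's inequality:
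$$\|u\cdot\nabla u\|_{B_r}\lesssim\|u\otimes u\|_{A_r}\lesssim\|u\|_4^{2-\theta}\|\nabla u\|_n^\theta.$$
Now $\frac{2-\theta}4+\frac\theta{n'}=\frac12+\theta(1-\frac1r)=1$, and $\|\nabla u\|_{L^{n'}L^n}\lesssim\|u\|_{E_r}$ by (6). Hölder's inequality in time gives
$$\|u\cdot\nabla u\|_{L^1B_r}\lesssim\|u\|_{L^4L^4}^{2-\theta}\,\|u\|_{E_r}^{\theta}.\tag{11}$$

By (5), $\|u\|_{E_r}\lesssim R+\|u\cdot\nabla u\|_{L^1B_r}$. Since $\theta<1$, (11) and Young's inequality give
$$\|u\|_{E_r}\lesssim R+\|u\|_{L^4L^4}^{\gamma},\qquad\gamma=\frac{2-\theta}{1-\theta}.\tag{12}$$
Combining (10) and (12) proves the proposition. ∎

## 4. The continuity argument

We work with the following normalized form of (1):
$$
\begin{gathered}
\mathbb P\Big[(1-\sigma)(\partial_tu+u\cdot\nabla u)-\operatorname{div}\big((1+b)Su\big)\Big]=0,\\
(\sigma,b)(t)=(\sigma_0,b_0)\circ X_t^{-1},\qquad u(0)=u_0.
\end{gathered}\tag{13}
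$$
Here $\sigma_0,b_0$ are bounded functions and $X$ is the flow of $u$. A *solution on $[0,T]$* is a divergence-free $u\in E_r(T)$ satisfying (13).

The coefficients enter only through the operator norms
$$\delta(t)=\|g\mapsto\sigma(t)g\|_{B_r\to B_r}+\|g\mapsto b(t)g\|_{A_r\to A_r}.$$
Multiplication is first defined on the dense subspaces of $L^r$ functions. By (3) and (4), $\delta\lesssim\|\sigma\|_{A_r}+\|b\|_{A_r}$. We have $\sigma(t)g=(\sigma_0\,(g\circ X_t))\circ X_t^{-1}$, and likewise for $b$. So Lemma 3 gives
$$\delta(t)\le C\exp\big(C\|u\|_{E_r(t)}\big)\,\delta(0).\tag{14}$$

The following routine local result is proved in the Appendix.

**Lemma 5.** *There is $\eta=\eta(r)>0$ with the following property. If $\delta(0)\le\eta$ and $u_0\in B_r$ is divergence free, then (13) has a solution on some interval $[0,T]$ with $T>0$, and any two solutions agree near $t=0$.*

**Proposition 6.** *There is $C_1=C_1(r)$ with the following property. Let $u_0\in B_r$ be divergence free and put $M=\Phi(\|u_0\|_{B_r}+1)$. If $\delta(0)\le e^{-C_1M}$, then (13) has a unique solution on every interval $[0,T]$, and $\|u\|_{E_r(\infty)}\le M$.*

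*Proof.* A solution of (13) satisfies the equation in (8) with
$$f=\sigma(\partial_tu+u\cdot\nabla u)+\operatorname{div}(b\,Su).$$
Suppose that $\|u\|_{E_r(T)}\le2M$. Recall that $M\ge1$ and $\|u\cdot\nabla u\|_{L^1B_r}\lesssim\|u\|_{L^2A_r}^2$. If $C_1$ is large, (14) gives
$$\sup_{t\le T}\delta(t)\le Ce^{CM}\delta(0)\le\eta,\qquad\|f\|_{L^1B_r}\le Ce^{CM}\delta(0)(M+M^2)\le1.$$
Proposition 4 then improves the assumed bound to $\|u\|_{E_r(T)}\le M$.

The function $T\mapsto\|u\|_{E_r(T)}$ is continuous and starts at $\|u_0\|_{B_r}\le M$. Hence every solution satisfies $\|u\|_{E_r(T)}\le M$ and $\delta(T)\le\eta$ for as long as it exists.

Lemma 5 therefore applies at every time. So solutions are unique, and there is a maximal one, defined on some $[0,T^*)$. If $T^*<\infty$, the uniform bound shows that $u\in E_r(T^*)$. Then $u$ is a solution on $[0,T^*]$, and Lemma 5 extends it past $T^*$. Thus $T^*=\infty$. ∎

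## 5. Proof of Theorem 1

**Normalization.** Take $r=p$ if $p>2$, and $r=\min\{2q,3\}$ if $p\le2$. In both cases
$$2<r<4,\qquad q\le p\le r,\qquad\tfrac1q-\tfrac1r\le\tfrac12.$$
So (4) holds for $m=q$, $m=p$ and $m=r$.

If $C_0$ is large, (2) gives $\|a_0\|_\infty\le\frac12$. With $\nu=\mu/2$, replace $(a,u,\Pi)(t)$ by $(a,u/\nu,\Pi/\nu^2)(t/\nu)$. Set
$$\sigma=\frac a{1+a},\qquad b=\frac{\tilde\mu(a)}\mu-1.$$
For a solution of (1), the velocity is in $L^1_tW^{1,\infty}$ on bounded intervals, so $a=a_0\circ X^{-1}$. The momentum equation gives $\partial_tu\in L^1_tB_r$, so $u\in E_r(T)$. Dividing that equation by $1+a$ and applying $\mathbb P$ gives (13). Conversely, a solution of (13) satisfies the rescaled equations (1), with $a=a_0\circ X^{-1}$ and with $-\nabla\Pi$ equal to the bracket in (13).

**Existence and uniqueness.** Because $r>2$,
$$\|\sigma_0\|_{A_r}+\|b_0\|_{A_r}\lesssim(1+L/\mu)\|a_0\|_{A_q}.$$
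In terms of the original data, the number $M$ of Proposition 6 is at most $C\exp(C\mu^{-2}\|u_0\|_{B_p}^2)$. So for large $C_0$, condition (2) implies the hypothesis of Proposition 6. This proves uniqueness and gives a global solution $u\in E_r(\infty)$.

By Lemma 3, the number
$$\varepsilon:=\sup_{t\ge0}\big(\|\sigma\|_{A_r}+\|b\|_{A_r}\big)\le Ce^{CM}(1+L/\mu)\|a_0\|_{A_q}$$
can be made smaller than any prescribed constant by increasing $C_0$. It remains to check that the regularity of the data persists. All time norms in the rest of this section are over $\mathbb R_+$.

**The density.** Let $g_0\in A_q$ and $g=g_0\circ X^{-1}$. The chain rule gives
$$\nabla g=(K^T\nabla g_0)\circ X^{-1},\qquad K=J^{-1}.$$
Since $\det J=1$, the entries of $K$ are those of $J$ up to sign and position. By (7) and (4), $\partial_t(K^T\nabla g_0)\in L^1B_q$, so $K^T\nabla g_0\in\widetilde C(B_q)$. Lemma 3 applies to $B_q$, because $|2/q-1|<1$. It gives $\nabla g\in\widetilde C(B_q)$, that is, $g\in\widetilde C(A_q)$. Taking $g_0=a_0$ and $g_0=b_0$, we obtain
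$$a,\ b\in\widetilde C(A_q)\subset L^\infty A_p.$$

**The velocity.** We claim that $u\in E_p$. If $p>2$, then $p=r$ and there is nothing to prove.

Let $p\le2$, so that $r/2\le p$. By (3),
$$\|u\otimes u\|_{A_p}\lesssim\|u\otimes u\|_{A_{r/2}}\lesssim\|u\|_r\|u\|_{\dot B^{4/r}_{r,1}}.$$
This is integrable in time, by (6) with $n=r$ and $\frac1\alpha=\frac12\mp\frac1r$. Write (13) as $u=h+\mathcal Tu$, where
$$h=e^{t\Delta}u(0)-\mathcal H\big((1-\sigma)\operatorname{div}(u\otimes u)\big),\qquad\mathcal Tw=\mathcal H\big(\sigma\partial_tw+\operatorname{div}(b\,Sw)\big).$$
By (4) and (5), $h\in E_p$. Using also (3) with $k=\infty$, we get
$$\|\mathcal Tw\|_{E_r}\le C\varepsilon\|w\|_{E_r},\qquad\|\mathcal Tw\|_{E_p}\le C\varepsilon\|w\|_{E_p}+C\|b\|_{L^\infty A_p}\|w\|_{E_r}.$$
Choose $C_0$ so that $C\varepsilon\le\frac12$. The first inequality gives $u=\sum_{k\ge0}\mathcal T^kh$ in $E_r$. The two together give $\|\mathcal T^kh\|_{E_p}=O((k+1)2^{-k})$. Hence the series converges in $E_p$, which proves the claim.

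Thus $u\in\widetilde C(B_p)\cap L^1\dot B^{2/p+1}_{p,1}$. By (3) and (4), the bracket in (13) lies in $L^1B_p$, and so does $\nabla\Pi$. Theorem 1 is proved. ∎

**Remark.** Proposition 6 with $r=p$ also contains the second result of [HPZ], Theorem 1.3 there. In that result $2<p<4$, and the doubly exponentially small quantity is the sum of the multiplier norms of $a_0$ on $B_p$ and of $b_0$ on $A_p$. Testing against translates and dilates of a bump function shows that the first norm controls $\|a_0\|_\infty$. The series $\sigma_0=a_0-a_0^2+\cdots$ then shows that $\delta(0)$ is at most twice that sum.

## 6. Proof of Theorem 2

We show that (10) can be improved to $\|u\|_{L^4L^4}\lesssim R^2$. By (12), Proposition 4 then holds with $\Phi(R)=CR^{2\gamma}$. With this $\Phi$, Sections 4 and 5 prove Theorem 2 with $\kappa=2\gamma$. The splitting below is in the spirit of [C, GP].

For $g\in B_r$, put $g_j=\Delta_jg$, $c_j=2^{j(2/r-1)}\|g_j\|_r$ and $\lambda_j=2^jc_j/R$. Define
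$$g^\flat=\sum_j\widetilde\Delta_j\big(g_j\mathbf 1_{|g_j|\le\lambda_j}\big),\qquad g^\sharp=g-g^\flat=\sum_j\widetilde\Delta_j\big(g_j\mathbf 1_{|g_j|>\lambda_j}\big).$$
For each nonzero block,
$$\|g_j\mathbf 1_{|g_j|>\lambda_j}\|_2\le\lambda_j^{1-r/2}\|g_j\|_r^{r/2}=R^{r/2-1}c_j\le Rc_j.$$
Summing over $j$, we find
$$\|g^\flat\|_{B_r}+R\|g^\flat\|_{B_\infty}+R^{-1}\|g^\sharp\|_2\lesssim\|g\|_{B_r}.$$

Apply this to $u(0)$ and to each $f(t)$, and repeat Step 1 of Proposition 4 with $z=e^{t\Delta}\mathbb P(u(0)^\flat)+\mathcal Hf^\flat$. By (5) and (6), used with $m=r$ and $m=\infty$,
$$\|z\|_{L^4L^4}\lesssim R,\qquad\|z\|_{L^2L^\infty}\lesssim1.$$
The remainder $v=u-z$ now has initial value $\mathbb P(u(0)^\sharp)$ and the additional force $\mathbb Pf^\sharp$. These satisfy $\|v(0)\|_2+\|f^\sharp\|_{L^1L^2}\lesssim R^2$.

The right side of (9) gains the term $2\|f^\sharp\|_2\|v\|_2$, and the Gronwall factor is now bounded by a constant. So $V=\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}$ satisfies $V^2\lesssim R^4+R^2V$. Hence $V\lesssim R^2$, and Ladyzhenskaya's inequality gives $\|u\|_{L^4L^4}\lesssim R^2$. ∎

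## Appendix. Proof of Lemma 5

Write $A,B,E$ for $A_r,B_r,E_r(T)$. For $U\in E$ put
$$X(t,y)=y+\int_0^tU(\tau,y)\,d\tau,\qquad J=DX,\qquad K=\operatorname{adj}J.$$
The adjugate is linear on $2\times2$ matrices, so $J-I$ and $K-I$ are linear in $U$. The identity $\sum_k\partial_kK_{kj}=0$ gives $\operatorname{div}(KV)=\operatorname{tr}(K\,DV)$ for $V\in E$. In particular $\operatorname{div}(KU)=\partial_t\det J$.

**Lagrangian form.** Suppose that the $X_t$ are volume-preserving diffeomorphisms and that $U=u\circ X$. Then $K=J^{-1}$, and for $G,\pi\in A$ we have the chain rules
$$
\begin{aligned}
(Du)\circ X&=DU\,K,&(\partial_tu+u\cdot\nabla u)\circ X&=\partial_tU,\\
(\operatorname{div}G)\circ X&=\operatorname{div}\big((G\circ X)K^T\big),\quad&J^T(\nabla\pi\circ X)&=\nabla(\pi\circ X).
\end{aligned}
$$
To justify them, keep $X$ fixed, truncate the differentiated field in frequency, and pass to the limit using Lemma 3, (3) and (4).

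Together with Lemma 3 and (7), these rules show that if $u$ solves (13) and has flow $X$, then $U=u\circ X$ belongs to $E$ and solves
$$\mathbb PW(U)=0,\qquad\operatorname{div}(KU)=0,\qquad U(0)=u_0,\tag{15}$$
where
$$W(U)=J^T\Big[(1-\sigma_0)\partial_tU-\operatorname{div}\big((1+b_0)(DU\,K+K^TDU^T)K^T\big)\Big].$$
Conversely, let $U\in E$ solve (15) with $|J-I|\le\frac12$. Then $\det J=1$ and each $X_t$ is a bi-Lipschitz diffeomorphism. The same rules show that $u=U\circ X^{-1}$ belongs to $E$ and solves (13).

**Contraction.** Let $F(U)=\partial_tU-\operatorname{div}SU-W(U)$. Since $\mathbb P\operatorname{div}SU=\Delta\mathbb PU$, system (15) is equivalent to
$$U=\Gamma(U):=e^{t\Delta}u_0+\mathcal HF(U)+\mathbb Q\big((I-K)U\big).$$
Put
$$N(U)=\|\partial_tU\|_{L^1B}+\|DU\|_{L^1A}+\|U\|_{L^2A}.$$
On fields vanishing at $t=0$, $N$ is equivalent to the norm of $E$, uniformly in $T$. For each fixed $U$, $N(U)\to0$ as $T\to0$. Also
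$$\|J-I\|_{L^\infty A}+\|K-I\|_{L^\infty A}\lesssim N(U).$$

Assume $\delta(0)\le\eta\le1$, and expand $F(U)$ in $J-I$ and $K-I$. The linear part is $\sigma_0\partial_tU+\operatorname{div}(b_0SU)$, whose norm in $L^1B$ is at most $C\eta N(U)$. Every other term contains between one and three factors $J-I$ or $K-I$, possibly transposed. By (3) and (4), these terms are multilinear maps of degree two to four, bounded from the norm $N$ into $L^1B$.

For the last term of $\Gamma$, let $K$ be built from $U$ and let $V\in E$. The field $G=(I-K)V$ vanishes at $t=0$, and
$$\partial_tG=(I-K)\partial_tV-(\operatorname{adj}DU)V,\qquad\operatorname{div}G=\operatorname{tr}\big((I-K)DV\big).$$
We have $\|(\operatorname{adj}DU)V\|_B\lesssim\|U\|_A\|V\|_A$ by (4), and $\|D\mathbb QG\|_A\lesssim\|\operatorname{div}G\|_A$. This gives the bilinear bound $N(\mathbb QG)\lesssim N(U)N(V)$.

Consequently, on the complete metric space $\mathcal X=\{U\in E:\ U(0)=u_0,\ N(U)\le\eta\}$, estimate (5) gives
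$$N\big(\Gamma(U)-e^{t\Delta}u_0\big)\le C\eta^2,\qquad N\big(\Gamma(U)-\Gamma(V)\big)\le C\eta\,N(U-V).$$
Fix $\eta$ so small that $C\eta\le\frac12$ and that $|J-I|\le\frac12$ on $\mathcal X$. For every $T$ with $N(e^{t\Delta}u_0)\le\eta/2$, the map $\Gamma$ is a contraction of $\mathcal X$. This proves existence.

The Lagrangian velocities of any two solutions lie in $\mathcal X$ when $T$ is small enough. They therefore coincide, and so do the flows and the solutions. ∎

## References

[AP] H. Abidi, M. Paicu, *Existence globale pour un fluide inhomogène*, Ann. Inst. Fourier 57 (2007), 883–917.

[AZ] H. Abidi, P. Zhang, *On the global well-posedness of 2-D density-dependent Navier–Stokes system with variable viscosity*, arXiv:1301.2371.

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Grundlehren 343, Springer, 2011.

[C] C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990), 179–200.

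[DM] R. Danchin, P. B. Mucha, *A Lagrangian approach for the incompressible Navier–Stokes equations with variable density*, Comm. Pure Appl. Math. 65 (2012), 1458–1480.

[GP] I. Gallagher, F. Planchon, *On global infinite energy solutions to the Navier–Stokes equations in two dimensions*, Arch. Ration. Mech. Anal. 161 (2002), 307–337.

[HPZ] J. Huang, M. Paicu, P. Zhang, *Global solutions to 2-D inhomogeneous Navier–Stokes system with general velocity*, J. Math. Pures Appl. 100 (2013), 806–831; arXiv:1212.3916.

[V] M. Vishik, *Hydrodynamics in Besov spaces*, Arch. Ration. Mech. Anal. 145 (1998), 197–214.

[XLZ] H. Xu, Y. Li, X. Zhai, *On the well-posedness of 2-D incompressible Navier–Stokes equations with variable viscosity in critical spaces*, J. Differential Equations 260 (2016); arXiv:1510.08196.

Statement and equation numbers in [AZ], [HPZ] and [XLZ] refer to the arXiv versions.
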